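\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\vr{\operatorname{vr}}
\def\pvr{\operatorname{pvr}}
\def\absconv{\operatorname{absconv}}
\def\conv{\operatorname{conv}}
\def\R{\mathbb{R}}
\def\E{\mathbb{E}}
\def\Pro{\mathbb{P}}
\def\NN{\mathcal{N}}
\def\MM{\mathcal{M}}
\def\RR{\mathcal{R}}
\def\FF{\mathcal{F}}
\def\VV{\mathcal{V}}
\newcommand{\eps}{\varepsilon}

\title[Sharp bounds for the volume ratio of projections]{Sharp bounds for the volume ratio of projections of convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the exact order of the general lower bound for the volume ratio between projections of two convex bodies. For every convex body $K\subset\R^n$ we construct a centrally symmetric polytope $L\subset\R^n$ such that
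$$
 \vr(PK,QL)\geq c\,\max\Big\{1,\frac{k}{\sqrt n}\Big\}
$$
for all $1\leq k\leq n$ and all projections $P,Q$ of rank $k$, where $c>0$ is an absolute constant. This removes the logarithmic factors from a theorem of Galicer, Litvak, Merzbacher and Pinasco. We also prove that the bound is optimal, up to an absolute constant, for every $k$. Optimality was previously known only up to logarithmic factors and only for $k\geq n^{2/3}$.
\end{abstract}

\maketitle

\section{Introduction.}

Two convex bodies which are very different may become similar once both are projected to a lower dimension. This effect was first studied for the Banach--Mazur distance, which for centrally symmetric convex bodies $K,L\subset\R^n$ is
$$
 d_{BM}(K,L)=\inf\{a>0 \,\,|\,\, K\subset TL\subset aK \mbox{ for some linear operator } T\}.
$$
Gluskin \cite{Gl} used random polytopes to show that this distance can be of order $n$. Distances between random projections were estimated by Mankiewicz and Tomczak-Jaegermann \cite{MT}. Rudelson \cite{Ru} considered the best possible projections, that is, the quantity
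$$
 \Delta(k,n)=\sup_{K,L}\,\inf_{P,Q}\, d_{BM}(PK,QL),
$$
where $K,L\subset \R^n$ are centrally symmetric and $P,Q$ are projections of rank $k$. He proved that $\Delta(k,n)$ equals $\max\{\sqrt k,k^2/n\}$ up to powers of $\log n$, and that
\begin{equation}\label{rudelson}
 \Delta(k,n)\geq \frac{c\,k^2}{n\log\log n}.
\end{equation}
Here and below $c,C,C_1,\dots$ denote positive absolute constants.

We are interested in the same question for the \emph{volume ratio}. If $K$ and $L$ are convex bodies in $k$-dimensional spaces and $|\cdot|$ denotes $k$-dimensional volume, then
$$
 \vr(K,L)=\inf\left\{\left(\frac{|K|}{|T(L)|}\right)^{1/k}\,\,\Big|\,\, T \mbox{ is an invertible affine map, } T(L)\subset K\right\}.
$$
For bodies in $\R^n$, Giannopoulos and Hartzoulaki \cite{GH} obtained the upper bound $C\sqrt n\log(n+1)$, which was recently lowered to $C\sqrt{n\log(n+1)}$ in \cite{GMP26}. In the other direction, Galicer, Merzbacher and Pinasco \cite{GMP21}, improving on Khrabrov \cite{Kh}, proved that every $K$ admits a body $L$ with $\vr(K,L)\geq c\sqrt n$.

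Projections were treated by Galicer, Litvak, Merzbacher and Pinasco \cite{GLMP}. Their main theorem provides, for large $n$ and for every convex body $K\subset\R^n$, a centrally symmetric body $L$ with
\begin{equation}\label{oldlower}
 \vr(PK,QL)\geq c\,\min\left\{\frac{k}{\sqrt{n\,\log\log\log(\frac{n\log n}{k})}},\ \sqrt{\frac{k}{\log(\frac{n\log n}{k})}}\right\}
\end{equation}
for all projections $P,Q$ of rank $k$. They also deduced from Rudelson's work and from \cite{Kh} that every convex body $L\subset\R^n$ has a projection of rank $k$ with
\begin{equation}\label{oldupper}
 \vr(B_1^k,QL)\leq C\min\left\{\sqrt k,\ \max\Big\{\frac{k}{\sqrt n},\sqrt{\frac nk}\,\log n\Big\}\right\},
\end{equation}
where $B_1^k$ is the cross-polytope. As $B_1^k$ is a projection of $B_1^n$, this shows that \eqref{oldlower} has the right order, apart from logarithms, when $k\geq n^{2/3}$. For smaller $k$ the two estimates differ by a power of $n$; at $k=\sqrt n$ they read $1$ and $n^{1/4}$. To our knowledge neither estimate has been improved since (see \cite{Li} for a recent account).

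We close both gaps. Our main result removes all logarithms from \eqref{oldlower}.

\begin{theorem}\label{main}
For every convex body $K\subset\R^n$ there is a centrally symmetric polytope $L\subset\R^n$ with at most $12n$ vertices such that, for every $1\leq k\leq n$ and any two projections $P,Q:\R^n\to\R^n$ of rank $k$,
$$
 \vr(PK,QL)\geq c\,\max\Big\{1,\frac{k}{\sqrt n}\Big\}.
$$
Moreover, the absolute convex hull of $6n$ independent standard Gaussian vectors has this property with probability at least $1-2e^{-n}$.
\end{theorem}

The next theorem shows that for $K=B_1^n$ no body $L$ does better, whatever the value of $k$. In particular, the only phase transition of the problem is at $k\sim\sqrt n$, and there is none at $k\sim n^{2/3}$.

\begin{theorem}\label{sharp}
For every convex body $L\subset\R^n$ and every $1\leq k\leq n$ there is an orthogonal projection $Q$ of rank $k$ such that
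$$
 \vr(B_1^k,QL)\leq C\,\max\Big\{1,\frac{k}{\sqrt n}\Big\}.
$$
\end{theorem}

The dual form of Theorem~\ref{sharp} (Theorem~\ref{sections} below) is a statement of Dvoretzky type: \emph{every centrally symmetric convex body in $\R^n$ has a central section of dimension $k=\lfloor\sqrt n\rfloor$ which contains a parallelepiped occupying at least a fraction $c^k$ of its volume.}

The proof of Theorem~\ref{main} follows the general plan of \cite{Gl} and \cite{GLMP}: a small ball estimate for fixed operators, followed by a union bound. In \cite{GLMP} the projections of $K$ are discretized with precision $n^{-1/2}$. This costs a factor $\log n$ in the entropy and requires a polytope with $n\log n$ vertices. We approximate an operator $P$ in its own graph norm $\|x\|_K+\|Px\|_2$ instead, and show that $C^{nk}$ operators suffice (Theorem~\ref{net}). The proof of Theorem~\ref{sharp} does not use Rudelson's theorem. It shows that a random coordinate section of a suitable body contains an unconditional body of comparable volume (Theorem~\ref{unconditional}).

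We end the introduction with two consequences of Theorem~\ref{main}. The first removes the iterated logarithm from \eqref{rudelson}.

\begin{corollary}\label{distance}
There are centrally symmetric polytopes $K,L\subset\R^n$ such that $d_{BM}(PK,QL)\geq c\,k^2/n$ for every $1\leq k\leq n$ and all projections $P,Q$ of rank $k$.
\end{corollary}

The second is the version for sections, which sharpens \cite[Corollary~1.2]{GLMP}.

\begin{corollary}\label{dual}
For every centrally symmetric convex body $K\subset\R^n$ there is a centrally symmetric convex body $L\subset\R^n$ such that, for every $1\leq k\leq n$ and all $k$-dimensional subspaces $E,F\subset\R^n$,
$$
 \vr(F\cap L,E\cap K)\geq c\,\max\Big\{1,\frac{k}{\sqrt n}\Big\}.
$$
\end{corollary}

\section{Preliminaries.}

We write $a\sim b$ if $ca\leq b\leq Ca$. The unit ball of $\ell_p^n$ is $B_p^n$, the canonical basis is $e_1,\dots,e_n$, and $\|T\|$ is the norm of an operator between Euclidean spaces. A convex body is a compact convex set with non-empty interior, and ``symmetric'' means $K=-K$. For a symmetric convex body $K$ we denote by $\|\cdot\|_K$ its norm and by $K^\circ$ its polar. The support function of a convex body $K$ is $h_K$. If $P_E$ is the orthogonal projection onto a subspace $E$, then the polar of $K\cap E$ within $E$ is $P_E(K^\circ)$. The covering number $N(A,B)$ is the least number of translates of $B$ whose union contains $A$.

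We have $c/\sqrt k\leq|B_2^k|^{1/k}\leq\sqrt{2\pi e/k}$. By the Blaschke--Santal\'o and Bourgain--Milman inequalities (see \cite{AGM}), every symmetric convex body $W\subset\R^k$ satisfies
\begin{equation}\label{santalo}
 c^k|B_2^k|^2\leq|W|\,|W^\circ|\leq|B_2^k|^2 .
\end{equation}

The following properties of the volume ratio are standard; see \cite[Section~2]{GLMP}. The second is the Rogers--Shephard inequality, and the last follows from \eqref{santalo}.

\begin{fact}\label{basic}
Let $K,L,W$ be $k$-dimensional convex bodies. The number $\vr(K,L)\geq1$ depends only on the affine classes of $K$ and $L$, and the following holds.
\begin{enumerate}
\item $\vr(K,L)\leq\vr(K,W)\vr(W,L)$.
\item $\vr(W-W,W)\leq4$.
\item If $K$ and $L$ are symmetric, then it suffices to use linear maps in the definition of $\vr(K,L)$, and $\vr(K,L)\sim\vr(L^\circ,K^\circ)$.
\end{enumerate}
\end{fact}

We will use the usual volumetric bound for nets.

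\begin{fact}\label{volnet}
Every subset of a ball of radius $R$ in a $d$-dimensional normed space contains a $\delta$-net of itself with at most $(1+2R/\delta)^d$ elements.
\end{fact}

If $g$ is a standard Gaussian vector in $\R^k$, then its density is at most $(2\pi)^{-k/2}$. Hence for all $z\in\R^k$ and $\delta>0$,
\begin{equation}\label{smallball}
 \Pro\{g\in z+\delta\sqrt k\,B_2^k\}\leq(\sqrt e\,\delta)^k .
\end{equation}
If $\Gamma$ is an $m\times k$ matrix with independent standard Gaussian entries, then for $t>0$ (see \cite[Theorem~II.13]{DS})
\begin{equation}\label{gaussnorm}
 \E\|\Gamma\|\leq\sqrt m+\sqrt k,\qquad \Pro\{\|\Gamma\|>\sqrt m+\sqrt k+t\}\leq e^{-t^2/2}.
\end{equation}

Finally, we need a special case of Pisier's theorem on regular $M$-positions \cite[Corollary~7.16]{Pi}.

\begin{theorem}\label{pisier}
There is an absolute constant $C_0\geq1$ such that every symmetric convex body in $\R^k$ has an invertible linear image $W$ satisfying
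$$
 \max\{N(W,tB_2^k),\,N(B_2^k,tW)\}\leq\exp(C_0k/t)\quad\mbox{for all }t\geq1 .
$$
\end{theorem}

\begin{remark}\label{regular}
Call a set $W\subset\R^k$ \emph{regular} if
$$
 N(W,tB_2^k)\leq e^{k/t}\quad\mbox{for all }t\geq1 .
$$
The body in Theorem~\ref{pisier} has volume at least $e^{-C_0k}|B_2^k|$, and it becomes regular after division by $C_0$. Thus every symmetric convex body in $\R^k$ has a regular linear image $W$ with $|W|^{1/k}\geq c/\sqrt k$. Note also that a symmetric regular set is covered by a single translate of $2kB_2^k$, and is therefore contained in $2kB_2^k$.
\end{remark}

\section{Auxiliary results.}

We begin with a known estimate for images of the cross-polytope. The optimal constant was recently found by Ivanov \cite{Iv}, but the following short argument is enough for us.

\begin{lemma}\label{cross}
Every surjective linear operator $A:\R^N\to\R^k$ satisfies
$$
 |AB_1^N|^{1/k}\leq\frac{\pi e}{k}\,\det(AA^*)^{\frac1{2k}} .
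$$
\end{lemma}

\begin{proof}
Let $E=(\ker A)^\perp$. Then $|AB_1^N|=\det(AA^*)^{1/2}|P_EB_1^N|$. The polar of $P_EB_1^N$ in $E$ is $B_\infty^N\cap E$, which has volume at least $2^k$ by Vaaler's theorem \cite{Va}. By \eqref{santalo}, $|P_EB_1^N|\leq2^{-k}|B_2^k|^2\leq(\pi e/k)^k$.
\end{proof}

For a symmetric convex body $K\subset\R^n$ and $1\leq k\leq n$, let $\RR_k(K)$ be the set of linear operators $P:\R^n\to\R^k$ for which $PK$ is regular. The main result of this section is a discretization of this set with no logarithmic loss.

\begin{theorem}\label{net}
Let $K\subset\R^n$ be a symmetric convex body, $1\leq k\leq n$ and $0<\eps\leq1$. There is a set $\NN\subset\RR_k(K)$ with $\#\NN\leq(C_1/\eps)^{nk}$ such that for every $P\in\RR_k(K)$ some $P_0\in\NN$ satisfies
$$
 \|(P-P_0)x\|_2\leq\eps\,(\|x\|_K+\|Px\|_2)\quad\mbox{for all }x\in\R^n .
$$
\end{theorem}

The norm on the right depends on $P$, so Fact~\ref{volnet} does not apply directly. We will first approximate this norm, in steps of increasing rank. Each step relies on the next lemma, a variant of the known passage from covering numbers to diameters of sections (cf.\ \cite{LPT}).

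\begin{lemma}\label{few}
Let $W\subset\R^k$ be regular and $1\leq m\leq k$. There is a linear operator $\Pi:\R^k\to\R^m$ with $\|\Pi\|\leq1$ such that
$$
 \|y\|_2\leq82\,(k/m)^{3/2}\,(1+\|\Pi y\|_2)\quad\mbox{for all }y\in W .
$$
\end{lemma}

\begin{proof}
Put $t=k/m$ and choose $\Lambda\subset\R^k$ with $\#\Lambda\leq e^m$ and $W\subset\Lambda+tB_2^k$. Let $\Gamma$ be an $m\times k$ standard Gaussian matrix. By \eqref{smallball}, the probability that $\|\Gamma z\|_2<e^{-3}\sqrt m\,\|z\|_2$ for some $z\in\Lambda$ is at most $e^me^{-5m/2}<1/4$. By \eqref{gaussnorm} and Markov's inequality, the probability that $\|\Gamma\|>4\sqrt k$ is at most $1/2$. Fix $\Gamma$ outside these two events and set $\Pi=\Gamma/(4\sqrt k)$. Then $\|\Pi\|\leq1$ and $\|z\|_2\leq4e^3\sqrt t\,\|\Pi z\|_2$ for all $z\in\Lambda$.

Given $y\in W$, take $z\in\Lambda$ with $\|y-z\|_2\leq t$. We get
$$
 \|y\|_2\leq t+4e^3\sqrt t\,(\|\Pi y\|_2+t)\leq(1+4e^3)\,t^{3/2}(1+\|\Pi y\|_2),
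$$
and $1+4e^3<82$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{net}]
Let $s\geq0$ be the least integer with $2^s\geq k$. Set
$$
 m_r=\lceil k2^{-r}\rceil\quad(1\leq r\leq s),\qquad A_r=100\cdot3^r\quad(1\leq r\leq s+1).
$$
Since $2^s<2k$, we have $k2^{-r}\leq m_r\leq3k2^{-r}$.

To each $P\in\RR_k(K)$ we attach a sequence of norms on $\R^n$. For $1\leq r\leq s$ fix an operator $\Pi_r:\R^k\to\R^{m_r}$ given by Lemma~\ref{few} for $W=PK$, and define
$$
 p(x)=\|x\|_K+\|Px\|_2,\qquad p_r(x)=\|x\|_K+\|\Pi_rPx\|_2,\qquad p_{s+1}(x)=\|x\|_K .
$$
Then
\begin{equation}\label{chain}
 p_r\leq p\leq A_r\,p_r\qquad(1\leq r\leq s+1).
\end{equation}
The left inequality is clear. For $r\leq s$ the right one is Lemma~\ref{few} applied to $y=Px/\|x\|_K$, because $(k/m_r)^{3/2}\leq3^r$. For $r=s+1$ it follows from $PK\subset2kB_2^k$ and $2k\leq2^{s+1}$.

By downward induction on $r$ we construct finite families $\FF_{s+1},\dots,\FF_1$ of norms on $\R^n$, independent of $P$, such that
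\begin{equation}\label{family}
 \mbox{for every }P\in\RR_k(K)\mbox{ there is }q\in\FF_r\mbox{ with }\ \tfrac12\,p_r\leq q\leq2p_r .
\end{equation}
We start with $\FF_{s+1}=\{\|\cdot\|_K\}$. Suppose that $1\leq r\leq s$ and that $\FF_{r+1}$ has been constructed. For each $q\in\FF_{r+1}$ consider the space of operators from $(\R^n,q)$ to $\ell_2^{m_r}$, with the operator norm. In its ball of radius $2A_{r+1}$ centered at the origin choose a $1/(4A_r)$-net, using Fact~\ref{volnet}. Let $\FF_r$ consist of the norms $x\mapsto\|x\|_K+\|Ux\|_2$, where $U$ runs over all these nets. Then
\begin{equation}\label{count}
 \#\FF_r\leq(1+16A_rA_{r+1})^{nm_r}\,\#\FF_{r+1}.
\end{equation}
To check \eqref{family}, take $P\in\RR_k(K)$ and $q\in\FF_{r+1}$ with $\frac12p_{r+1}\leq q\leq2p_{r+1}$. By \eqref{chain},
$$
 \|\Pi_rPx\|_2\leq p(x)\leq2A_{r+1}\,q(x)\qquad\mbox{and}\qquad q(x)\leq2p(x)\leq2A_r\,p_r(x).
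$$
The first inequality shows that $\Pi_rP$ lies in the ball we have discretized. So some element $U$ of the net satisfies
$$
 \|(\Pi_rP-U)x\|_2\leq\frac{q(x)}{4A_r}\leq\frac12\,p_r(x)\quad\mbox{for all }x .
$$
The norm $\|x\|_K+\|Ux\|_2$ therefore lies between $\frac12p_r(x)$ and $\frac32p_r(x)$, which proves \eqref{family}.

The costs in \eqref{count} are summable:
$$
 \log\#\FF_1\leq3nk\sum_{r\geq1}2^{-r}\log\big(1+16\cdot 10^4\cdot3^{2r+1}\big)\leq Cnk .
$$
Finally, for $q\in\FF_1$ let $\RR(q)$ be the set of those $P\in\RR_k(K)$ for which $\frac12p_1\leq q\leq2p_1$. These sets cover $\RR_k(K)$. By \eqref{chain}, every $P\in\RR(q)$ has norm at most $2A_1=600$ as an operator from $(\R^n,q)$ to $\ell_2^k$. Hence $\RR(q)$ contains an $\eps/2$-net for this operator norm with at most $(1+2400/\eps)^{nk}$ elements. For $P\in\RR(q)$ and a suitable $P_0$ in this net,
$$
 \|(P-P_0)x\|_2\leq\frac\eps2\,q(x)\leq\eps\,p(x).
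$$
We take for $\NN$ the union of these nets over $q\in\FF_1$.
\end{proof}

\section{Proof of the main theorem.}

Throughout this section $N=6n$, the vectors $g_1,\dots,g_N$ are independent standard Gaussian vectors in $\R^n$, and $G$ is the $n\times N$ matrix having them as columns. We set
$$
 Z=\absconv\{g_1,\dots,g_N\}=GB_1^N .
$$
Almost surely $Z$ is a convex body. Let $\VV_k$ be the set of linear operators $V:\R^n\to\R^k$ with $VV^*=I_k$. For a fixed $V\in\VV_k$, the vectors $Vg_i$ are independent standard Gaussian vectors in $\R^k$.

\begin{lemma}\label{event}
There is an absolute constant $\lambda\geq1$ with the following property. Let $K\subset\R^n$ be a symmetric convex body. With probability at least $1-2e^{-n}$ we have $\|G\|\leq2\sqrt N$ and
\begin{equation}\label{notin}
 \frac{\lambda}{\sqrt k}\,VZ\not\subset PK\quad\mbox{for all }1\leq k\leq n,\ V\in\VV_k,\ P\in\RR_k(K).
\end{equation}
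\end{lemma}

\begin{proof}
By \eqref{gaussnorm} with $t=(\sqrt6-1)\sqrt n$, the inequality $\|G\|\leq2\sqrt N$ fails with probability at most $e^{-n}$. When it holds, every operator $U:\R^n\to\R^k$ satisfies
\begin{equation}\label{hs}
 \Big(\frac1N\sum_{i=1}^N\|Ug_i\|_2^2\Big)^{1/2}\leq\sqrt{\frac kN}\,\|UG\|\leq2\sqrt k\,\|U\| ,
\end{equation}
since the Hilbert--Schmidt norm of $UG$ is at most $\sqrt k\,\|UG\|$.

Fix $k$, and let $\lambda\geq1$ be chosen later. Let $\NN$ be the set from Theorem~\ref{net} with $\eps=1/\lambda$. Let $\MM\subset\VV_k$ be a $1/\lambda$-net in the operator norm with $\#\MM\leq(3\lambda)^{nk}$.

Assume that $\|G\|\leq2\sqrt N$ and that $\lambda k^{-1/2}VZ\subset PK$ for some $V\in\VV_k$ and $P\in\RR_k(K)$. Choose $x_i\in K$ with $Px_i=\lambda k^{-1/2}Vg_i$, and let $V_0\in\MM$ and $P_0\in\NN$ approximate $V$ and $P$. The vectors
$$
 z_i=\frac{\lambda}{\sqrt k}V_0g_i-P_0x_i=\frac{\lambda}{\sqrt k}(V_0-V)g_i+(P-P_0)x_i
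$$
satisfy
$$
 \|z_i\|_2\leq\frac{\lambda}{\sqrt k}\|(V_0-V)g_i\|_2+\frac1\lambda+\frac1{\sqrt k}\|Vg_i\|_2 .
$$
By \eqref{hs}, $(\frac1N\sum_i\|z_i\|_2^2)^{1/2}\leq2+1+2=5$. So $\|z_i\|_2\leq8$ for at least half of the indices. In other words,
\begin{equation}\label{half}
 \frac{\lambda}{\sqrt k}V_0g_i\in P_0K+8B_2^k\quad\mbox{for at least $3n$ indices }i .
\end{equation}

We now bound the probability of \eqref{half} for a fixed pair $(V_0,P_0)$. Since $P_0K$ is regular, $P_0K+8B_2^k$ is covered by at most $e^k$ translates of $9B_2^k$. By \eqref{smallball}, the inclusion in \eqref{half} holds for a given $i$ with probability at most $e^k(9\sqrt e/\lambda)^k\leq(41/\lambda)^k$. By independence, \eqref{half} has probability at most $2^{6n}(41/\lambda)^{3nk}$. The probability that it occurs for some pair in $\MM\times\NN$ is thus at most
$$
 (3\lambda)^{nk}\,(C_1\lambda)^{nk}\,2^{6n}\,(41/\lambda)^{3nk}\leq(C_2/\lambda)^{nk},
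$$
with $C_2\geq 1$. Take $\lambda=e^2C_2$. As $\sum_{k\geq1}e^{-2nk}\leq e^{-n}$, the lemma follows.
\end{proof}

Property \eqref{notin} concerns only operators with equal singular values. Since it holds for all ranks at once, it controls arbitrary operators as well.

\begin{lemma}\label{determinant}
Assume that \eqref{notin} holds. Let $P\in\RR_k(K)$ and let $T:\R^n\to\R^k$ be a surjective linear operator with $TZ\subset PK$. Then
$$
 \det(TT^*)^{\frac1{2k}}\leq\frac{e^{3/2}\lambda}{\sqrt k}.
$$
\end{lemma}

\begin{proof}
Write $Tx=\sum_{i=1}^ks_i\langle x,v_i\rangle u_i$, where $s_1\geq\dots\geq s_k>0$ and $(u_i)$, $(v_i)$ are orthonormal systems. Fix $j\leq k$ and define $S:\R^k\to\R^j$ and $V\in\VV_j$ by
$$
 Sy=\Big(\frac{s_j}{s_i}\langle y,u_i\rangle\Big)_{i\leq j},\qquad Vx=(\langle x,v_i\rangle)_{i\leq j}.
$$
Then $\|S\|\leq1$ and $ST=s_jV$. The operator $P'=\frac jkSP$ belongs to $\RR_j(K)$, because for $t\geq1$,
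$$
 N(P'K,tB_2^j)\leq N\Big(PK,\frac{tk}{j}B_2^k\Big)\leq e^{j/t}.
$$
Applying $\frac jkS$ to the inclusion $TZ\subset PK$ gives $\frac jks_jVZ\subset P'K$. Since $Z$ is convex and contains the origin, \eqref{notin} with $j$ in place of $k$ forces $\frac jks_j<\lambda/\sqrt j$. Using $k!\geq(k/e)^k$, we obtain
$$
 \det(TT^*)^{1/2}=\prod_{j=1}^ks_j\leq\frac{\lambda^kk^k}{(k!)^{3/2}}\leq\Big(\frac{e^{3/2}\lambda}{\sqrt k}\Big)^k. \qedhere
$$
\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem~\ref{main}]
By Fact~\ref{basic}, $\vr(P(K-K),QL)\leq4\vr(PK,QL)$, so we may assume that $K$ is symmetric. Fix a realization of $G$ of rank $n$ for which the conclusion of Lemma~\ref{event} holds, and put $L=Z$. Such realizations have probability at least $1-2e^{-n}>0$.

Let $P,Q$ be projections of rank $k$. By Remark~\ref{regular} we can identify the range of $P$ with $\R^k$ in such a way that
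$$
 P\in\RR_k(K)\qquad\mbox{and}\qquad|PK|^{1/k}\geq c/\sqrt k .
$$
Let $A$ be an invertible linear map from the range of $Q$ onto $\R^k$ with $A(QZ)\subset PK$, and set $T=AQ$. We have $TGG^*T^*\leq4N\,TT^*$ as positive definite matrices. Lemmas~\ref{cross} and~\ref{determinant} now give
$$
 |A(QZ)|^{1/k}=|TGB_1^N|^{1/k}\leq\frac{\pi e}{k}\cdot2\sqrt N\cdot\det(TT^*)^{\frac1{2k}}\leq\frac{C\sqrt n}{k^{3/2}} .
$$
Therefore $(|PK|/|A(QZ)|)^{1/k}\geq c'k/\sqrt n$ for an absolute constant $c'>0$. Taking the infimum over $A$, and recalling that a volume ratio is at least $1$, we finish the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{distance}]
We may assume that $n\geq2$. Let $K$ and $L$ be independent copies of $Z$. We apply Theorem~\ref{main} twice, conditioning first on $K$ and then on $L$. With probability at least $1-4e^{-n}>0$, both $\vr(PK,QL)$ and $\vr(QL,PK)$ are at least $ck/\sqrt n$ for all $k$, $P$ and $Q$. It follows directly from the definitions that the product of these two volume ratios is at most $d_{BM}(PK,QL)$.
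\end{proof}

\begin{proof}[Proof of Corollary~\ref{dual}]
Let $W$ be the polytope given by Theorem~\ref{main} for $K^\circ$, and let $L=W^\circ$. By Fact~\ref{basic}, $\vr(F\cap L,E\cap K)\sim\vr(P_EK^\circ,P_FW)$, and the result follows.
\end{proof}

\section{Sharpness.}

We will deduce Theorem~\ref{sharp} from its dual form.

\begin{theorem}\label{sections}
For every symmetric convex body $L\subset\R^n$ and every $1\leq k\leq n$ there is a $k$-dimensional subspace $F$ such that
$$
 \vr(L\cap F,B_\infty^k)\leq C\,\max\Big\{1,\frac k{\sqrt n}\Big\}.
$$
\end{theorem}

The starting point is the proportional Dvoretzky--Rogers factorization of Bourgain and Szarek \cite{BS}.

\begin{theorem}\label{BSz}
There is an absolute constant $b_0\geq1$ such that every $n$-dimensional normed space contains vectors $x_1,\dots,x_m$, with $m\geq n/2$, satisfying
$$
 \frac1{b_0}\|a\|_\infty\leq\Big\|\sum_{i=1}^ma_ix_i\Big\|\leq\|a\|_2\quad\mbox{for all }a\in\R^m .
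$$
\end{theorem}

It thus suffices to study symmetric convex bodies $B\subset\R^m$ for which
\begin{equation}\label{sandwich}
 B_2^m\subset B\subset b\,B_\infty^m .
\end{equation}
For $\sigma\subset\{1,\dots,m\}$ let $\R^\sigma$ be the corresponding coordinate subspace, and write $B_\sigma=B\cap\R^\sigma$. Let $\rho_i$ be the reflection that changes the sign of the $i$-th coordinate. A body in $\R^\sigma$ is \emph{unconditional} if it is invariant under $\rho_i$ for all $i\in\sigma$. We denote by $U(B_\sigma)$ the largest unconditional body contained in $B_\sigma$. It is the intersection of the images of $B_\sigma$ under all changes of signs.

\begin{theorem}\label{unconditional}
Let $B\subset\R^m$ be a symmetric convex body satisfying \eqref{sandwich}, and let $1\leq k\leq m$. If $\sigma$ is a uniformly distributed subset of $\{1,\dots,m\}$ of cardinality $k$, then
$$
 \E\log\left(\frac{|B_\sigma|}{|U(B_\sigma)|}\right)^{1/k}\leq\log\left(17\Big(1+\frac{5bk}{\sqrt{m-k+1}}\Big)\right).
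$$
\end{theorem}

Random subsets of a system of vectors were used by Talagrand \cite{Ta} to compare the worst choice of signs with the average one. Here we need a comparison with volume instead. We treat one coordinate at a time, as in the proof of the contraction principle \cite[Theorem~4.12]{LT}. The idea of following the volume of a body which is cut down one direction at a time was suggested by the work of Reis and Rothvoss \cite{RR} on Minkowski subtraction of zonotopes.

We will use Minkowski's first inequality \cite[Theorem~7.2.1]{Sch}. If $D,M\subset\R^d$ are convex bodies and $S_D$ is the surface area measure of $D$, then
\begin{equation}\label{minkowski}
 |D|^{1-1/d}\,|M|^{1/d}\leq\frac1d\int_{S^{d-1}}h_M\,dS_D ,
\end{equation}
with equality for $M=D$. The next lemma says that, for most new coordinates, intersecting a section with its reflection loses little volume.

\begin{lemma}\label{reflection}
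Let $B\subset\R^m$ be a symmetric convex body satisfying \eqref{sandwich}, and let $\pi\subset\{1,\dots,m\}$ have cardinality $d$, where $1\leq d<m$. There are numbers $\eta_i\geq0$, $i\notin\pi$, with $\sum_{i\notin\pi}\eta_i^2\leq1$, such that for every $i\notin\pi$,
$$
 |B_{\pi\cup\{i\}}|\leq17\,(1+5bd\,\eta_i)\,|(B\cap\rho_iB)_{\pi\cup\{i\}}| .
$$
\end{lemma}

\begin{proof}
Put $D=B_\pi$, and let $S^{d-1}$ be the unit sphere of $\R^\pi$. Let $P_\pi$ be the orthogonal projection onto $\R^\pi$. For $\theta\in S^{d-1}$, the vector $\theta/h_D(\theta)$ lies in the polar of $D$ within $\R^\pi$, which is $P_\pi B^\circ$. So there is $f(\theta)\in B^\circ$ with
$$
 P_\pi f(\theta)=\theta/h_D(\theta).
$$
We choose the one of least Euclidean norm. This makes $f$ a Borel function: it is the pointwise limit, as $l\to\infty$, of the minimizers of $\|v\|_2^2+l\|P_\pi v-\theta/h_D(\theta)\|_2^2$ over $v\in B^\circ$, and these are continuous in $\theta$. By \eqref{sandwich}, $\|f(\theta)\|_2\leq1$.

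Consider the probability measure $d\nu=\frac{1}{d|D|}\,h_D\,dS_D$ on $S^{d-1}$, and set
$$
 \eta_i=\int_{S^{d-1}}|f_i(\theta)|\,d\nu(\theta),
$$
where $f_i$ is the $i$-th coordinate of $f$. By Jensen's inequality, $\sum_{i\notin\pi}\eta_i^2\leq\int\|f\|_2^2\,d\nu\leq1$.

Fix $i\notin\pi$ and consider the slices
$$
 D_t=\{y\in\R^\pi\,\,|\,\,y+te_i\in B\},\qquad\phi(t)=|D_t| .
$$
We have $D_0=D$ and $D_{-t}=-D_t$. By the Brunn--Minkowski inequality $\phi$ is even and log-concave, hence non-increasing on $[0,\infty)$. Let
$$
 \tau=\sup\{t\geq0\,\,|\,\,\phi(t)\geq\tfrac78|D|\}.
$$
By \eqref{sandwich}, $0<\tau\leq b$. Log-concavity gives $\phi(t)\leq(7/8)^{t/\tau}|D|$ for $t>\tau$. Consequently,
\begin{equation}\label{upperslice}
 |B_{\pi\cup\{i\}}|=2\int_0^\infty\phi(t)\,dt\leq2\tau|D|\Big(1+\frac1{\log(8/7)}\Big)\leq17\,\tau|D| .
\end{equation}

Next let $0<t<\tau$ and $M_t=\conv(D_t\cup D_{-t})$. If $y\in D_{\pm t}$, then $\langle f(\theta),y\pm te_i\rangle\leq1$. This means that
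$$
 h_{M_t}(\theta)\leq h_D(\theta)\,(1+t|f_i(\theta)|)\quad\mbox{for all }\theta\in S^{d-1}.
$$
Inserting this into \eqref{minkowski}, we obtain $|M_t|\leq(1+t\eta_i)^d|D|$.

Put $\tau_0=\tau/(1+5bd\,\eta_i)$. For $0<t<\tau_0$ we have $dt\eta_i\leq1/5$, because $\tau\leq b$. Hence $|M_t|\leq e^{1/5}|D|\leq\frac54|D|$, and
$$
 |D_t\cap D_{-t}|\geq|D_t|+|D_{-t}|-|M_t|\geq\Big(\frac74-\frac54\Big)|D|=\frac12|D| .
$$
The slice of $(B\cap\rho_iB)_{\pi\cup\{i\}}$ at height $t$ is $D_t\cap D_{-t}$. Integrating over $|t|<\tau_0$ gives
$$
 |(B\cap\rho_iB)_{\pi\cup\{i\}}|\geq\tau_0|D| .
$$
Together with \eqref{upperslice}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{unconditional}]
For $k=1$ there is nothing to prove, so let $k\geq2$. Let $(i_1,\dots,i_k)$ be a uniformly distributed sequence of distinct indices, and $\sigma=\{i_1,\dots,i_k\}$. Define
$$
 B^{(0)}=B,\qquad B^{(j)}=B^{(j-1)}\cap\rho_{i_j}B^{(j-1)}\quad(1\leq j\leq k).
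$$
Each $B^{(j)}$ is a symmetric convex body which depends only on $i_1,\dots,i_j$. It satisfies \eqref{sandwich}, since $B_2^m$ and $B_\infty^m$ are unconditional. Moreover, $B^{(k)}_\sigma=U(B_\sigma)$.

Fix $j$ and condition on all $i_l$ with $l\neq j$. This determines the body $B^{(j-1)}$ and the set $\pi=\sigma\setminus\{i_j\}$, while $i_j$ is uniformly distributed on the $m-k+1$ indices outside $\pi$. Apply Lemma~\ref{reflection} to $B^{(j-1)}$ and $\pi$. By the Cauchy--Schwarz inequality, the conditional expectation of $\eta_{i_j}$ is at most $(m-k+1)^{-1/2}$. By the concavity of the logarithm,
$$
 \E\log\frac{|B^{(j-1)}_\sigma|}{|B^{(j)}_\sigma|}\leq\log\left(17\Big(1+\frac{5bk}{\sqrt{m-k+1}}\Big)\right).
$$
Summing over $j$ and dividing by $k$ completes the proof.
\end{proof}

The last ingredient is a classical consequence of Lozanovskii's factorization \cite{Lo}. We include the short proof.

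\begin{lemma}\label{box}
Every unconditional convex body $U\subset\R^k$ satisfies $\vr(U,B_\infty^k)\leq e$.
\end{lemma}

\begin{proof}
Let $a\in U$ maximize $\prod_ia_i$ among the points of $U$ with non-negative coordinates. Then all $a_i$ are positive, and $U$ contains the box $R=\prod_i[-a_i,a_i]$. Let $y\in U$ have non-negative coordinates. Differentiating $\sum_i\log((1-t)a_i+ty_i)$ at $t=0$ shows that $\sum_iy_i/a_i\leq k$. Hence $U\subset\{y\,|\,\sum_i|y_i|/a_i\leq k\}$, and $|U|\leq\frac{k^k}{k!}|R|\leq e^k|R|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sections}]
If $k>n/4$, then any $F$ will do. Indeed, by John's theorem and the inclusion $k^{-1/2}B_\infty^k\subset B_2^k$,
$$
 \vr(L\cap F,B_\infty^k)\leq\vr(L\cap F,B_2^k)\vr(B_2^k,B_\infty^k)\leq C\sqrt k\leq\frac{2Ck}{\sqrt n}.
$$

Let $k\leq n/4$, and take the vectors $x_1,\dots,x_m$ given by Theorem~\ref{BSz} for the norm $\|\cdot\|_L$. The body $B=\{a\in\R^m\,|\,\sum_ia_ix_i\in L\}$ satisfies \eqref{sandwich} with $b=b_0$, and $m-k+1\geq n/4$. By Theorem~\ref{unconditional} there is a set $\sigma$ of cardinality $k$ with
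$$
 \vr(B_\sigma,U(B_\sigma))\leq\left(\frac{|B_\sigma|}{|U(B_\sigma)|}\right)^{1/k}\leq17\Big(1+\frac{10b_0k}{\sqrt n}\Big).
$$
Let $F$ be the span of $\{x_i\}_{i\in\sigma}$. It has dimension $k$, and $L\cap F$ is a linear image of $B_\sigma$. By Fact~\ref{basic} and Lemma~\ref{box},
$$
 \vr(L\cap F,B_\infty^k)\leq17e\Big(1+\frac{10b_0k}{\sqrt n}\Big). \qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $L_0=L-L$, let $F$ be the subspace given by Theorem~\ref{sections} for $L_0^\circ$, and put $Q=P_F$. The body $QL_0=QL-QL$ is the polar of $L_0^\circ\cap F$ within $F$. By Fact~\ref{basic},
$$
 \vr(B_1^k,QL)\leq4\vr(B_1^k,QL_0)\leq C\vr(L_0^\circ\cap F,B_\infty^k),
$$
which gives the desired bound.
\end{proof}

\section{Concluding remarks.}

The \emph{projection $k$-volume ratio} of a convex body $K\subset\R^n$ was defined in \cite{GLMP} as
$$
 \pvr_k(K)=\sup_L\,\inf_{P,Q}\,\vr(PK,QL),
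$$
where $L$ runs over convex bodies in $\R^n$ and $P,Q$ over projections of rank $k$. Theorems~\ref{main} and~\ref{sharp} together determine the smallest value of this parameter.

\begin{corollary}
For all $1\leq k\leq n$,
$$
 \inf_K\,\pvr_k(K)\sim\pvr_k(B_1^n)\sim\max\Big\{1,\frac k{\sqrt n}\Big\}.
$$
\end{corollary}

For $k\leq n/2$ the largest value is known as well. Litvak \cite{Li} proved that in this range any two convex bodies satisfy
$$
 \inf_{P,Q}\vr(PK,QL)\leq C\max\left\{1,\sqrt{\frac{k}{\log(2n/k)}}\right\},
$$
and this order is attained by $K=B_2^n$, $L=B_1^n$ (see \cite[Section~6]{GLMP}). Thus, for $k\leq n/2$, the cross-polytope minimizes $\pvr_k$ and the Euclidean ball maximizes it, in both cases up to an absolute constant.

Corollary~\ref{dual} with $K=B_\infty^n$ shows that Theorem~\ref{sections} is optimal for every $k$. Hence $\sqrt n$ is the exact order of the largest dimension in which every symmetric convex body in $\R^n$ has a section of bounded volume ratio with respect to the cube.

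Finally, our upper estimates concern volume only. Corollary~\ref{distance} gives $\Delta(k,n)\geq ck^2/n$, but we do not know whether the logarithmic factors can also be removed from Rudelson's upper bound for $\Delta(k,n)$.

\end{document}
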